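\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,xspace,framed}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\GIP}{\textsc{Graph in Polygon}\xspace}
\newcommand{\PSP}{\textsc{Paths in Simple Polygon}\xspace}
\newcommand{\PDE}{\textsc{Partial Drawing Extensibility}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\paragraphnew}[1]{\medskip\noindent{\bf #1}}

\title{The Complexity of Drawing Disjoint Paths in a Simple Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Suppose we are given a simple polygon, some pairs of its corners, and a number of edges for each pair. We prove that it is \ER-complete to decide whether the pairs can be joined inside the polygon by disjoint polygonal paths with these numbers of edges. Lubiw, Miltzow and Mondal proved \ER-completeness for drawing an arbitrary planar graph in a polygon with holes, where the drawing may touch the boundary. Our reduction needs no holes, no cycles, no vertices of degree three, and no contact with the boundary except at the ends of the paths. It follows that drawing a tree in a simple polygon is \ER-complete, and so is extending a drawing of the outer cycle of a plane graph of treewidth two.

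We also show that paths with at most three edges can force coordinates with exponentially many bits.
\end{abstract}

\section{Introduction}

Two classical results say that drawing inside a polygon is easy when either the polygon or the graph is simple enough. Tutte~\cite{tutte} draws a 3-connected planar graph inside a convex polygon by solving a linear system. Suri~\cite{suri} joins two points of a simple polygon by a path with the fewest edges in linear time.

The general problem is called \GIP. It asks for a planar straight-line drawing of a graph in a closed polygonal region, when some vertices have prescribed positions on the boundary. Lubiw, Miltzow and Mondal~\cite{lmm} proved it \ER-complete. Their instances are far from both easy cases, because the graph has many cycles and holes inside these cycles guide its edges.

In this paper we show that the full difficulty already appears when Suri's single path is replaced by several disjoint paths. In a simple polygon the topology of such paths is determined by their ends, so all of the hardness comes from the positions of the bends. Before stating the results we review the background.

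\paragraphnew{Existential Theory of the Reals.}
A problem is in \ER if it reduces in polynomial time to deciding whether a system of polynomial equations and inequalities has a real solution. The class contains NP and is contained in PSPACE. See~\cite{compendium} for a survey. Many geometric hardness proofs, including that of~\cite{lmm}, follow the treatment of the art gallery problem by Abrahamsen, Adamaszek and Miltzow~\cite{aam} and use gadgets that compute exactly. We also use an idea of Miltzow and Schmiermann~\cite{ms}: if all variables are doubly exponentially small, a gadget only has to be correct up to second order.

\paragraphnew{Planar Graph Drawing.}
In \PDE, a planar straight-line drawing of a subgraph is to be completed to one of the whole graph. Here the new edges may not touch the given ones, except at common vertices. Patrignani~\cite{patrignani} proved this problem NP-hard. Lubiw et al.\ asked whether it is \ER-hard. They also asked about \GIP for simple polygons in general position, and about its complexity and coordinate sizes for trees.

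The closest recent work is by Andreola et al.~\cite{andreola}. They prove NP-hardness when the predrawn subgraph is biconnected and the embedding may be chosen, and leave the case of a fixed embedding open. They also give a polynomial-time algorithm for drawing paths with two edges each in a simple polygon. Ophelders et al.~\cite{ophelders} characterize the graphs that can be drawn for every simple polygon chosen as the outer face.

For one path, the minimum number of edges can be found in polynomial time even among holes~\cite{mrw}, and polynomially many bits suffice for the bends~\cite{kostitsyna}. Disjoint paths in a simple polygon were studied by Gupta and Wenger~\cite{gw}, who approximate the minimum total number of edges within a constant factor.

\subsection{Our Contributions}

We study the following special case of \GIP.

\begin{framed}
\noindent{\bf\PSP}

\noindent{\bf Input:} A simple polygon $R$ with integer coordinates, and a graph $G$ that is a disjoint union of paths. The ends of the paths are assigned to distinct corners of $R$.

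\noindent{\bf Question:} Can the other vertices be placed so that the straight-line drawing of $G$ is planar and lies in the closed polygon $R$?
\end{framed}

A solution is \emph{interior} if it meets the boundary of $R$ only at the ends of the paths. We begin with coordinates, since the construction is needed again later.

\begin{theorem}\label{thm:bits}
For every $N$ there is an instance of \PSP with $O(N)$ corners, coordinates of $\mathrm{poly}(N)$ bits, and at most three edges per path, that has a rational solution but in which every rational solution needs $2^{\Omega(N)}$ bits.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
\PSP is \ER-complete. It is \ER-hard even on instances that have either an interior solution or no solution at all.
\end{theorem}

\begin{corollary}\label{cor}
\GIP is \ER-complete for trees of maximum degree three in simple polygons. \PDE is \ER-complete, with or without a prescribed embedding. With a prescribed embedding, this holds even if only the outer cycle is predrawn and the graph has treewidth two and maximum degree three.
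\end{corollary}

Theorem~\ref{thm:bits} and Corollary~\ref{cor} answer the questions of~\cite{lmm} on partial drawings and on trees. They also settle the case of simple polygons, although we do not place the corners in general position.

We reduce from ETR-INV, which is \ER-complete~\cite{aam}. It asks whether equations of the forms $x=1$, $x+y=z$ and $xy=1$ have a common solution with all variables in $[1/2,2]$. We use it in a homogeneous form.

\begin{lemma}\label{lem:source}
From an instance of ETR-INV one can compute a system in $x_1,\dots,x_n$ whose equations are homogeneous linear either in the $x_i$ or in the $x_i^2$, with the following property. For a yes-instance there is a solution in $[-4,4]^n$ with $x_1=1$. For a no-instance there is no solution with $x_1\ne0$.
\end{lemma}
\begin{proof}
Replace the constant $1$ by a new variable $x_1$. With fresh variables $u,v$ each time, write $xy=1$ as $u=x+y$, $v=x-y$, $u^2-v^2=4x_1^2$. Write the range condition on $x$ as $u=x-\frac54x_1$, $u^2+v^2=\frac9{16}x_1^2$. \qed
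\end{proof}

The main obstacle is that, without holes, the polygon cannot guide a gadget that is surrounded by other gadgets. We therefore do not build a planar circuit. We wind many paths around a spiral, where they press against each other. The spiral imposes one inequality on the edges that leave it. Our main technical result, Lemma~\ref{lem:program}, says that by linking only \emph{consecutive} outgoing edges we can make this inequality equal, up to second order, to \emph{any} prescribed quadratic inequality.

Several ingredients have precedents. Spirals are a standard way to force many edges, see for example~\cite{ophelders}. Repeated squaring is the usual source of long coordinates~\cite{gps}. Adding constraints so that their linear terms cancel is the method of stresses from rigidity theory~\cite{cw}. Appendix~\ref{app:program} adapts harmonic continuation in resistor networks~\cite{cm} and the rank structure of inverses of band matrices~\cite{asplund}. We prove the versions that we need.

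\section{Exponentially Long Coordinates}\label{sec:bits}

\paragraphnew{Figures.}
We first describe a degenerate drawing and then wrap a polygon around it. A \emph{figure} consists of finitely many polygonal paths with rational vertices, which may touch but do not cross, and whose union is connected. We refer to these positions as \emph{base} positions. Let $F$ be the union of the paths and of the bounded faces that they enclose.

A figure also has pins. A \emph{pin} is an interior point of an edge together with a \emph{spike}: a thin open triangle on one side of the edge, whose closure meets $F$ only in its apex at that point. Finally, the figure lies in a \emph{container} $\Sigma$. This is the plane in the present section and a polygonal strip in the next.

In all our figures, the ends of the paths, the pins and the points of $F\cap\partial\Sigma$ are distinct and finitely many. Near each end, $F$ is just a straight segment.

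Let $W_\eta$ consist of the points of $\Sigma$ that are within $L_\infty$-distance $\eta$ of $F$ and in no spike. We call $\eta$ \emph{small} if it is below a suitable bound $2^{-\mathrm{poly}}$ in the size of the figure, and $O(\eta)$ hides factors $2^{\mathrm{poly}}$. Such bounds suffice because each estimate involving $\eta$ concerns a constant number of points and lines of the figure.

A \emph{drawing} of a figure keeps the ends and the number of edges of each path, and makes the paths simple and pairwise disjoint. It is \emph{clean} if it avoids the closures of the spikes and lies in the interior of $\Sigma$.

\begin{lemma}\label{lem:wrap}
Given a figure and a small $\eta$, one can compute in polynomial time a simple polygon $R\subseteq W_\eta$ that has all ends as corners, and a number $\eta'>0$, such that every clean drawing within distance $\eta'$ of the base position is an interior solution in $R$. The same $\eta'$ works if some spikes are translated by at most $\eta'$, and $R$ and $W_\eta$ are changed accordingly.
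\end{lemma}
\begin{proof}
Both $F$ and its complement are connected, so a thin polygonal neighborhood of $F$ is a simple polygon. Intersect it with $\Sigma$, remove the spikes, and cut a thin notch from the outside to each end. Each cut reaches $F$ in one point and from one side, so a simple polygon remains.

Away from these points the boundary has distance at least $2^{-\mathrm{poly}}$ from $F$. Near them, a clean drawing avoids $\partial\Sigma$ and the spikes by definition. A drawing close to the base position also avoids the notches. Indeed, an end edge keeps nearly its direction. If another path passes through the end in the base position, then disjointness keeps that path on its own side, which is opposite to the notch. \qed
\end{proof}

We use two observations about drawings in $W_\eta$. First, $W_\eta$ is a thin strip near each end, so every end edge lies within $O(\eta)$ of its base line. Second, call a path with two non-collinear edges a \emph{vee}. By the first observation, its \emph{tip} is within $O(\eta)$ of its base position. If the tip touches an edge in the figure, and that edge is drawn near its base position, then the tip lies strictly on its original side of the edge.

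\paragraphnew{Bridge gadget.}
Take affine coordinates in which two edges $e,e'$ of the figure run along the $x$-axis and the $y$-axis, through $U=(1,0)$ and $U'=(0,1)$. A \emph{bridge} with parameters $0<\lambda<1$ and $\mu\ge0$ is a path $OUU'O'$, where $O-U$ and $O'-U'$ are the same small positive multiple of $(\mu,1)$ and $(1,\mu)$. Each of its edges has a pin on the side of the trapezoid $OUU'O'$. The middle pin is $(1-\lambda,\lambda)$, and its spike reaches across $OO'$.

\begin{lemma}\label{lem:bridge}
Suppose that, near $U$ and $U'$, the edges $e$ and $e'$ are drawn on the lines $y=h+\omega(x-1)$ and $x=h'+\omega'(y-1)$, where $h,\omega,h',\omega'=O(\eta)$. Put $Y=h/(1-\mu\omega)$, $Y'=h'/(1-\mu\omega')$ and
\begin{equation}\label{eq:bridge}
g=-(1-\lambda)Y-\lambda Y'-(\mu-1)YY'.
\end{equation}
If the bridge can be added in $W_\eta$, then $g\ge0$. If $g>0$, then it can be added cleanly within $O(|h|+|h'|)$ of its base position.
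\end{lemma}
\begin{proof}
The end edges cannot cross $e$ and $e'$, so the two inner vertices lie within $O(\eta)$ of the base segments $OU$ and $O'U'$. The middle edge avoids the middle spike, so both are within $O(\eta)$ of their base positions.

The edge $e$ and the pin on $OU$ now confine the first vertex to a wedge with apex $(1+\mu Y,Y)$, spanned by $(1,\omega)$ and $(\mu,1)$. Symmetrically, the second lies in a wedge with apex $(Y',1+\mu Y')$. Moving away from either apex pushes the middle edge towards its spike. The determinant of the two apices, taken relative to the middle pin, is $-(1+\mu)g$. So their segment avoids the spike exactly when $g\ge0$. If $g>0$, use points just inside the wedges. \qed
\end{proof}

\paragraphnew{Squaring gadget.}
Let $\kappa\in\{1,-1\}$. A \emph{stage} is a vee with a bridge between its edges. We describe it with the tip $T$ at the origin, the two ends at infinity on the positive axes, $\lambda=1/2$ and $\mu=1+\kappa/2$. For a tip at $(x,y)$, the condition $g\ge0$ reads $x+y+\kappa xy\le0$. Near the origin this is equivalent to $x+y\le\kappa y^2/(1+\kappa y)$, and so to
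\begin{equation}\label{eq:square}
\psi\le\kappa t^2,\qquad\text{where}\quad t=\frac{y}{2+\kappa y},\quad \psi=\frac{x+y}{4+\kappa(x+y)}.
\end{equation}
Now apply the projective map $(x,y)\mapsto(x,y)/(1+x+2y)$. It makes the stage finite and preserves the argument of Lemma~\ref{lem:bridge}. The level lines of $t$ pass through one end $O$ of the vee. Those of $\psi$ pass through $O^*=(-1,1)$. The stage lies on one side of the line $TO^*$ and touches it only at $T$. Let $\Delta$ be a large half-disk on that side, centered at $O^*$ and containing the stage.

Choose an affine map $A$ that sends $O^*$ to $O$, sends $T$ to a point of the edge $TO$ near $O$, and sends the line $\psi=\infty$ to the line $t=\infty$. The scale along this last line is free. We can therefore make $A\Delta$ so small that it lies in the interior of $\Delta$ and meets the stage only along $TO$.

The functions $\psi\circ A^{-1}$ and $t$ have the same zero line and the same pole line, so $\psi\circ A^{-1}=Ct$ for a constant $C\ne0$. Replace $t$ by $t/C$ and $\psi$ by $\psi/C^2$. This preserves~\eqref{eq:square} and gives $\psi\circ A^{-1}=t$. If $\kappa=1$, we add a pin on $TO$, between the bridge and $A\Delta$, that forces $t\ge0$.

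A \emph{chain} consists of the images of the stage under $A^0,\dots,A^{N-1}$, numbered $1,\dots,N$. Let $t_l,\psi_l$ be the values at the tip of stage $l$, in its own coordinates. Stage $N$ gets one more pin on $TO$, on the side $t>0$. We translate this \emph{seed pin} slightly, so that it forces $t_N\le\kappa\delta$ for a small rational $\delta>0$. Each tip touches the preceding stage, so every drawing in $W_\eta$ satisfies
\begin{equation}\label{eq:chain}
t_{l-1}<\psi_l\le\kappa t_l^2\quad(2\le l\le N),\qquad\text{and hence}\qquad \psi_1\le\kappa t_1^2\le\kappa\delta^{2^N}.
\end{equation}
Conversely, let $t_0<\kappa\delta^{2^N}$. For $l=1,\dots,N$ in turn, choose $t_l$ so little below $\kappa\delta^{2^{N-l}}$ that $t_{l-1}<\kappa t_l^2$, and then choose $\psi_l$ just below $\kappa t_l^2$. Since $(t,\psi)$ are local coordinates at $T$, Lemma~\ref{lem:bridge} gives a clean drawing within $O(\delta)$ of the base position with $\psi_1>t_0$.

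\begin{proof}[of Theorem~\ref{thm:bits}]
Apply Lemma~\ref{lem:wrap} to a chain with $\kappa=1$, and take $\delta=2^{-\mathrm{poly}(N)}$ much smaller than $\eta'$. There is an interior solution, and hence a rational one. In every solution, \eqref{eq:chain} and $t_1,t_2\ge0$ give $0<t_2\le\delta^{2^{N-2}}$. Since $t_2$ is a fixed rational function of the second tip, that tip needs $2^{\Omega(N)}$ bits. Scaling the polygon to integer coordinates changes lengths by only $\mathrm{poly}(N)$ bits. \qed
\end{proof}

\paragraphnew{Steering.}
Chains let us bound the direction of an end edge with great precision. A \emph{rule} at an end $O$ consists of a side of its edge, a rational $a\ne0$ and an exponent $e\in\{1,\dots,17\}$. We measure the slope of the drawn edge relative to the base edge, positive towards the chosen side. Given $c,\eps>0$, a drawing \emph{obeys} the rule if this slope is at most $ac\eps^e$, or if the edge advances by less than $\eta$ in its base direction. It obeys the rule \emph{strictly} if the slope is less than $ac\eps^e$.

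\begin{lemma}\label{lem:steer}
Given a figure with at most one rule per end and a small $\eta$, one can compute $c>0$ in polynomial time such that the following holds. For every $N\ge2$ one can compute, in time polynomial in $N$ and the input, an instance $J$ of \PSP such that, for some $0<\eps\le2^{-2^N}$:
\begin{enumerate}
\item[(a)] If the figure has a clean drawing within $\sqrt\eps$ of its base position that obeys all rules strictly, then $J$ has an interior solution.
\item[(b)] If $J$ has a solution, then the figure has a drawing in $W_\eta$ that obeys all rules.
\end{enumerate}
\end{lemma}
\begin{proof}
For a rule at $O$, take $\kappa=\operatorname{sign}a$ and map $\Delta$ affinely to the chosen side of the edge. Send $O^*$ to $O$, send $T$ to a point of the edge near $O$, and send the line $\psi=\infty$ to the normal at $O$. Scale along this normal so that $|a|c\psi$ is the slope seen from $O$. If $T$ is mapped close enough to $O$ and $c$ is small enough, each image is within $\eta/2$ of its end. These choices do not depend on $N$.

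Put a chain of length $N$ into each image. Apply Lemma~\ref{lem:wrap} to the enlarged figure, with a parameter that is small for that figure and less than $\eta/2$. Choose a rational $0<\delta_0\le1/2$ much smaller than the resulting $\eta'$. Use the seed $\delta=\delta_0^e$ for a rule with exponent $e$, and put $\eps=\delta_0^{2^N}$. After scaling to integers, this is $J$.

In a solution, an end edge that advances by $\eta$ passes the first tip of its chain. Its slope is then less than $|a|c\psi_1\le ac\eps^e$ by~\eqref{eq:chain}. This proves (b). For (a), draw each chain as above, with $|a|ct_0$ equal to the slope of the end edge. \qed
\end{proof}

\section{\ER-completeness}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Membership in \ER is known~\cite{lmm}. For hardness, fix a system in $n$ variables as in Lemma~\ref{lem:source}. We build a figure with rules and analyze it as $\eps\to0$. Throughout,
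\[ s=c\eps^6. \]
Constants in estimates involving $\eps$ or $s$ may depend arbitrarily on the figure, $\eta$ and $c$. We make ``sufficiently small $\eps$'' effective at the very end.

\paragraphnew{Spiral gadget.}
Put $m=4n+5$, $r=100m$ and $k=(6n+5)r$. Further, let
\[
\beta=5(m+1)^2,\qquad S=(k+2)\beta,\qquad K=S^{k+4},\qquad \rho=1+\beta+\beta/K .
\]
Define the points
\[
P_{ij}=(-K)^i\rho^{-j}\,(1,\;j\beta-i).
\]
With $p=(1+\beta)/\rho$ and $q=\beta/(K\rho)$, we have $p+q=1$ and
\begin{equation}\label{eq:lattice}
P_{i,j+1}=pP_{ij}+qP_{i+1,j}.
\end{equation}
For $0\le j\le k+1$, let $C_j$ be the curve that visits $P_{-1,j},\dots,P_{m-1,j}$ and then follows the half-line
\[
P_j(z)=(1-z)P_{m-1,j}+zP_{mj},\qquad z\ge0 .
\]
The following two lemmas are proved in Appendix~\ref{app:spiral}.

\begin{lemma}\label{lem:strip}
Each $C_j$ winds counterclockwise about the origin and turns left at each vertex. The curve $C_{j+1}$ runs on the left of $C_j$ and touches it exactly in the vertices of $C_{j+1}$. The strip $\Sigma$ between $C_0$ and $C_{k+1}$, starting where they first cross the $y$-axis, does not overlap itself.
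\end{lemma}

This strip is our container. For $1\le j\le k$, the figure contains a path called \emph{row $j$}. It starts on the edge $P_{0j}P_{1j}$, strictly between $P_{0,j+1}$ and the $y$-axis, and has a pin on its left before that axis. It follows $C_j$ up to $P_j(4)$ and ends with one short edge in another direction. Its edge from $P_j(0)$ to $P_j(4)$ is \emph{ray $j$}. The half-lines of rays $j-1$ and $j$ bound an empty wedge with apex $P_j(0)$. All other gadgets lie in these wedges.

In a drawing, let $(i,j)$ denote the vertex with base position $P_{ij}$, for $1\le i<m$ and $1\le j\le k$. Write the line of ray $j$ as $P_j(z)+h_j(z)n_j$. Here $h_j$ is an affine function, and $n_j$ is a fixed vector pointing to the right of the ray, normalized in Appendix~\ref{app:spiral}. The point of this line with $z=1$ is the \emph{virtual vertex} $(m,j)$. For $i=0$, $j=0$ or $j=k+1$, let $(i,j)$ be the fixed point $P_{ij}$.

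We collect the unknowns in a vector $Z$, which is zero in the base position. It consists of the displacements of the vertices $(i,j)$ with $i\le m-2$, the $z$-coordinates of the vertices $(m-1,j)$, and the values $h_j(0),h_j(1)$.

For $0\le i<m$ and $0\le j\le k$, except $i=j=0$, the \emph{cell} $(i,j)$ is the triple
\[A=(i,j),\qquad B=(i+1,j),\qquad C=(i,j+1).\]
Its \emph{constraint} is a positive multiple of $\det(B-A,C-A)$. Near the base position, the rows form a clean drawing if all cell constraints are positive.

\begin{lemma}\label{lem:spiral}
The cell constraints can be scaled so that their differentials at $Z=0$ sum to $\sum_jh_j(1)$. In every drawing in $W_\eta$, each ray covers the range $1/10\le z\le3$, satisfies $h_j=O(\eta)$, and all cell constraints are nonnegative. If moreover $h_j=O(s)$ for all $j$ and $\sum_jh_j(1)\le O(s^2)$, then $Z=O(s)$.
\end{lemma}

\paragraphnew{Encoding Variables.}
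The first $r$ and the last $r$ rays form the \emph{margins}. We divide the others into $2n+1$ \emph{blocks} of $3r$ consecutive rays. Block $b$ will encode a number $w_b$.

Every ray $j$ gets a pin on its right, called its \emph{pivot}, at a point $z_j\in(0.99,1.01)$. In the margins $z_j=1$. The constraint of the pivot is a positive multiple of $-h_j(z_j)$.

Any two consecutive rays $j-1,j$ of a block are joined by a bridge. It touches ray $j$ at $z=1/4$. It touches ray $j-1$ at $z=1/4$ or at $z=3/2$, and at $z=1/4$ if that is the first ray of the block. All pivots thus remain on the unbounded face. The constraint of the bridge is a positive multiple of~\eqref{eq:bridge}, viewed as a function of $h_{j-1}$ and $h_j$.

Let $\mathcal G$ be the family of all cell, pivot and bridge constraints. Let $\mathcal L$ be the common kernel of their differentials at $Z=0$.

For $i\le n$, consider the wedge between blocks $2i-1$ and $2i$. Its \emph{standard coordinates} are the affine coordinates with the apex at the origin, and with the pivots of its two rays at $(3,0)$ and $(0,3)$, in this order.

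\begin{lemma}\label{lem:program}
Given a rational quadratic form $M$ in $2n+1$ variables, one can compute pivots, bridges and scale factors in polynomial time such that the following hold.
\begin{enumerate}
\item[(a)] The differentials of the constraints in $\mathcal G$ sum to zero, and this is their only linear dependency. Hence $\sum_{g\in\mathcal G}g(Z)=-H^+(Z)+O(|Z|^3)$ for a quadratic form $H^+$.
\item[(b)] There are nonzero affine functions $h_j^*$ vanishing at $z_j$, and a surjective linear map $w\colon\mathcal L\to\mathbb R^{2n+1}$, such that $h_j=w_bh_j^*$ on $\mathcal L$ for every ray $j$ of block $b$. In standard coordinates, the two rays between blocks $2i-1$ and $2i$ are, to first order,
\[y=-w_{2i-1}(3-x)/2\qquad\text{and}\qquad x=-w_{2i}(3-y)/2.\]
\item[(c)] The minimum of $H^+$ over the vectors of $\mathcal L$ with a given value of $w$ is $\Gamma M(w)$, for a constant $\Gamma>0$. It is attained at a vector $Z(w)$ that is linear in $w$ and computable in polynomial time.
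\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:program}. We write $w=s\cdot(X_1,X_1',\dots,X_n,X_n',E)$, and put
\[
\Phi(X,X',E)=7E(X+X')-6XX'-8E^2 .
\]
Then $\Phi(1+x,1+x',1)=x+x'-6xx'$, and $\partial\Phi/\partial E=-2$ at $(1,1,1)$. Each equation of our system yields a linear form $\ell$, by substituting $X_i-E$ for $x_i$, or $X_i+X_i'-2E$ for $x_i^2$. We apply Lemma~\ref{lem:program} to
\begin{equation}\label{eq:M}
M=\sum_{i=1}^n\Phi(X_i,X_i',E)+\sum_\ell\ell^2 .
\end{equation}

\paragraphnew{Stop gadget.}
A \emph{stop} is a small vee whose tip touches ray $j$ at a point $z$. Both of its ends have rules that limit turning towards the inside of the vee. The rules confine the tip to a wedge that opens towards the ray. So the vee can be drawn exactly if the apex of this wedge lies strictly on the vee's side of the ray.

To first order, the offset of the apex from the base ray is a linear combination of the two slope bounds, with positive coefficients. Let $\delta=c(a\eps^e+a'\eps^{e'})$ with $e\le e'$ and nonzero rationals $a,a'$. We can choose the rules so that a stop on the right enforces
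\[
h_j(z)\le\delta+O\big(\eps^e(\eps^e+|h_j|)\big).
\]
If this inequality holds with a margin larger than the error term, the stop can be drawn within $O(\eps^e)$ of its base position, obeying its rules strictly. A stop on the left does the same for $-h_j(z)$. We use stops in three ways.
\begin{enumerate}
\item[(S1)] Every ray gets three stops at points $z\in(2,3)$, on the right, left and right in this order, with $\delta=Ds$. Together they force $h_j=O(s)$. The constant $D$ exceeds all values $|h_j(z)|$, $2\le z\le3$, of the vector $Z(1,\dots,1)$.
\item[(S2)] One ray of each block gets further stops at points $z\in(2,3)$. Provided that $h_j=w_bh_j^*+O(s^2)$, they enforce the following, up to errors $O(s)$:
\[|w_b/s-1|\le9\eps\ \text{ for all } b,\qquad X_1\ge1+\eps,\qquad E\le1.\]
\item[(S3)] The pivot of ray $1$ is replaced by a stop with $\delta=c\eps^{17}$. Its constraint $g_1$ stays in $\mathcal G$, but may now be as low as $-\Theta(\eps^{17})$.
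\end{enumerate}

\paragraphnew{Hyperbola gadget.}
In the wedge between blocks $2i-1$ and $2i$ we add, in standard coordinates, the path
\[(2,0),\ (1,0),\ (0,1),\ (0,2).\]
Its end edges run along the two rays, on the side of the wedge. The other sides of these rays are on the unbounded face beyond $z=1/4$, so $F$ is a straight segment near both ends. The middle edge has a pin at $(1/2,1/2)$, with a long spike that follows the diagonal away from the origin. Rules keep the end edges in the half-planes $y\le-s(2-x)$ and $x\le-s(2-y)$, respectively.

\begin{lemma}\label{lem:hyp}
Let the two rays be $y=-sX(3-x)/2+O(s^2)$ and $x=-sX'(3-y)/2+O(s^2)$, with $X,X'=1+O(\eps)$. If the path can be added in $W_\eta$ obeying its rules, then $\Phi(X,X',1)\ge-O(s)$. If $\Phi(X,X',1)/s\to\infty$, then it can be added cleanly within $O(\eps)$ of its base position, obeying its rules strictly.
\end{lemma}
\begin{proof}
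The inner vertices are $(u,O(\eta))$ and $(O(\eta),u')$. The end $(2,0)$ lies above the first ray. If $u<0.9$, then the rule puts the end edge below the ray at $x=0.9$, which gives a crossing. So $u,u'\ge0.9$. The spike gives $1/u+1/u'\ge2-O(\eta)$, and hence $u,u'<5/4$.

The first inner vertex therefore lies between the ray and the line $y=-s(2-x)$. It is within $O(s)$ of the axis, and $X\ge2(2-u)/(3-u)-O(s)$. Writing $X=1+a$ and $X'=1+a'$, our conditions become
\[
\frac1u-1\le\frac{2a}{1-3a}+O(s),\quad\ \frac1{u'}-1\le\frac{2a'}{1-3a'}+O(s),\quad\ \frac1u+\frac1{u'}\ge2-O(s).
\]
They imply $a+a'-6aa'\ge-O(s)$, as claimed.

Under the second hypothesis we can choose $u,u'=1+O(\eps)$ so that all three conditions hold with margins much larger than $s$. Place each inner vertex strictly between its ray and the line given by its rule. \qed
\end{proof}

\paragraphnew{Putting it all together.}
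The figure is now complete. Fix a small $\eta$ and the number $c$ of Lemma~\ref{lem:steer}.

\begin{lemma}\label{lem:correct}
For all sufficiently small $\eps>0$ the following hold. For a yes-instance, the figure has a clean drawing within $\sqrt\eps$ of its base position that obeys all rules strictly. For a no-instance, it has no drawing in $W_\eta$ that obeys all rules.
\end{lemma}
\begin{proof}
Let $x^*\in[-4,4]^n$ solve the system with $x_1^*=1$. Put $a_i=2\eps x_i^*$ and $\vartheta=\eps^{5.5}$, and set
\[
X_i=1+a_i+\vartheta,\qquad X_i'=1-\frac{a_i}{1-6a_i}+\vartheta,\qquad E=1-\vartheta .
\]
Then $\Phi(X_i,X_i',1)=(2+o(1))\vartheta$ and $X_i+X_i'-2E=-6a_i^2+O(\eps^3)$. So each $\ell$ is $O(\eps^3)$, and $H^+(Z(w))=O(s^2\vartheta)=o(\eps^{17})$.

The constraints other than $g_1$ have independent differentials, and they are $O(s^2)$ at $Z(w)$. By the implicit function theorem there is $Z=Z(w)+O(s^2)$ at which all of them equal $s^3$. By Lemma~\ref{lem:program}(a),
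\[g_1(Z)=-H^+(Z(w))+O(s^3)=o(\eps^{17}).\]
Draw the rows according to $Z$. The bridges can be added by Lemma~\ref{lem:bridge}. Since $\vartheta/s\to\infty$, so can all stops and hyperbola gadgets. All displacements are $O(\eps)$.

Conversely, suppose that there are drawings in $W_\eta$ obeying the rules, for a sequence $\eps\to0$. By (S1), all $h_j$ are $O(s)$. By Lemmas~\ref{lem:bridge} and~\ref{lem:spiral}, the pivots and (S3), every constraint in $\mathcal G$ is at least $-O(\eps^{17})$. The pivot and bridge constraints sum to $-\sum_jh_j(1)+O(s^2)$, so Lemma~\ref{lem:spiral} gives $Z=O(s)$.

The sum of all constraints is now $O(s^2)$, and therefore so is each of them. Thus $Z$ is within $O(s^2)$ of a vector of $\mathcal L$. Let $w$ be the value of that vector. Lemma~\ref{lem:program} gives
\[\Gamma M(w)\le H^+(Z)+O(s^3)\le O(\eps^{17}),\qquad\text{so}\qquad M(w/s)\le O(\eps^5).\]

Write $X_i=1+a_i$ and $X_i'=1+a_i'$. By (S2), the numbers $a_i$, $a_i'$ and $1-E$ are $O(\eps)$. Hence~\eqref{eq:M} reads
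\[
M(w/s)=\sum_i\Phi(X_i,X_i',1)+(2n+o(1))(1-E)+\sum_\ell\ell^2 .
\]
Every term on the right is at least $-O(s)$, by Lemma~\ref{lem:hyp} and (S2). So every term is $O(\eps^5)$. From $a_i+a_i'=6a_ia_i'+O(\eps^5)$ we get
\[
X_i-E=a_i+O(\eps^5),\qquad X_i+X_i'-2E=-6a_i^2+O(\eps^3).
\]
Pass to a subsequence on which each $a_i/\eps$ converges, say to $x_i^*$. Since every $\ell$ is $O(\eps^{2.5})$, the limit solves the system. By (S2), $x_1^*\ge1$. So we have a yes-instance. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The existence of each of the two kinds of drawing in Lemma~\ref{lem:correct} is expressed by an existential formula of polynomial length $L$ and bounded degree, with the single free variable $\eps$. Such a formula is equivalent to a quantifier-free one whose integer polynomials have degree and coefficient bit length at most $2^{\mathrm{poly}(L)}$~\cite[Theorem~14.16]{bpr}.

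By Cauchy's root bound, the truth values of both formulas are constant on $(0,2^{-2^N}]$ for a suitable $N=\mathrm{poly}(L)$. So Lemma~\ref{lem:correct} holds on this whole interval. Apply Lemma~\ref{lem:steer} with this $N$. The resulting instance has an interior solution for a yes-instance, and no solution for a no-instance. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor}]
All these problems lie in \ER. Add the corners of $R$ to $G$ as fixed vertices. Adding suitable sides of $R$ then gives a tree of maximum degree three. Adding all sides gives a subdivision of an outerplanar graph, again of maximum degree three, which we embed with the paths inside the cycle. An interior solution yields drawings of both graphs, and a drawing of either yields a solution.

If the embedding is not prescribed, also predraw a slightly larger polygon around $R$ and join corresponding corners. The two ends of a path are never consecutive corners in our construction. So the interior of $R$ is the only face in which the path can be drawn. \qed
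\end{proof}

\section{Conclusion and Open Questions}

Disjoint paths in a simple polygon already have the full complexity of \GIP, whether or not they may touch the boundary. The following cases are not covered by our proof.

\medskip\noindent{\bf 1.} Apart from the rows of the spiral, all our paths have at most three edges. Paths with two edges can be handled in polynomial time~\cite{andreola}. What is the complexity when every path has a bounded number of edges?

\medskip\noindent{\bf 2.} Is the problem \ER-hard if only the total number of edges is bounded, as in~\cite{gw}? Is it \ER-hard for a single path with several fixed vertices?

\medskip\noindent{\bf 3.} Does Theorem~\ref{thm:main} hold when no three corners of the polygon are collinear?

\appendix

\section{Additional Details of the Spiral}\label{app:spiral}

\begin{proof}[of Lemma~\ref{lem:strip}]
If $P_{ij}$ and $P_{i'j}$ have first coordinates $x$ and $x'$, then $\det(P_{ij},P_{i'j})=xx'(i-i')$. This is positive for $i'=i+1$ and for $i'=i-2$. So each edge sweeps counterclockwise about the origin, and any three consecutive vertices form a left turn.

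Give $P_{ij}$ the polar angle $i\pi+\arctan(j\beta-i)$. Then $C_j$ is a graph over the polar angle. By~\eqref{eq:lattice}, each edge of $C_{j+1}$ cuts off a corner of $C_j$, and its final half-line leaves that of $C_j$ to the left.

It remains to separate different turns of the strip. Consider polar angles within $\pi/2$ of $i\pi$. The line $P_{ij}P_{i+1,j}$ has distance at least $K^i\rho^{-j}/(2S)$ from the origin, and it meets the $y$-axis at distance less than $K^i$. So in this range the strip has radius at least $K^{i-1}\rho^{-k-1}/(2S)$. For $i<m$ it has radius at most $SK^i$. Since $\rho\le S$, we have $K>2S^2\rho^{k+1}$. Hence the parts for $i$ and for $i+2,i+4,\dots$ are disjoint. \qed
\end{proof}

The omitted initial piece of $C_j$ joins the start of row $j$ to $\partial\Sigma$ without meeting the figure. So this end lies on the unbounded face, as required.

\begin{proof}[of Lemma~\ref{lem:spiral}]
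\emph{Rough position.} The polar angle $\theta$ is a continuous function on $\Sigma$, and it changes by less than $\pi$ along any segment. Hence $\theta(i,j)-i\pi$ decreases strictly with $i$.

The first edge of row $j$ lies within $O(\eta)$ of its base line, whose slope is $j\beta-1+1/(K+1)$. So $\theta(1,j)-\pi<\arctan(j\beta)$. It follows that $\theta(m-1,j)<m\pi-\pi/2$. Thus the ray starts before the last crossing of the strip with the $y$-axis, which on the base ray is at $z=1/(K+1)$.

Beyond $z=3$, the region $W_\eta$ is a thin bent corridor around the last two edges of the row. The ray ends within $O(\eta)$ of the short last edge, so it runs along the long leg of this corridor. This proves the claims on its range and on $h_j$. In particular, the virtual vertex is within $O(\eta)$ of $P_{mj}$.

We can therefore write the position of $(i,j)$ as
\[
(-K)^i\rho^{-j}e^{-v_{ij}}\,(1,\sigma_{ij}),\qquad \sigma_{ij}=j\beta-i+\xi_{ij},
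\]
where
\begin{equation}\label{eq:order}
j\beta=\sigma_{0j}>\sigma_{1j}>\dots>\sigma_{mj}>j\beta-m-1 .
\end{equation}

\emph{The cell constraints hold.} By~\eqref{eq:order}, each row is a graph over $\theta$ between $(1,j)$ and $(m,j)$. Consecutive rows are disjoint. At $\theta=m\pi-\pi/2$, row $j+1$ is closer to the origin than row $j$, so it is closer throughout their common range. All rows lie between $C_0$ and $C_{k+1}$. Since $\theta(i,j)<\theta(i,j+1)<\theta(i+1,j)$, the constraints with $i\ge1$ are nonnegative. Those with $i=0$ are enforced by the pins on the first edges.

\emph{Their differentials.} For a cell $A,B,C$, define
\[
\tilde g=v_C+\log(1+\xi_A-\xi_B)
-\log\Big[pe^{v_A}\Big(1+\frac{\xi_C-\xi_B}{\beta+1}\Big)+qe^{v_B}\Big(1+\frac{\xi_C-\xi_A}{\beta}\Big)\Big].
\]
Expanding $\det(B-A,C-A)$ gives a positive multiple of $e^{v_C}(1+\xi_A-\xi_B)$ minus the expression in square brackets. So $\tilde g$ is the determinant times a smooth positive function. We scale the determinant by a constant so that the resulting constraint $g$ has the same differential as $\tilde g$ in the base position.

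This differential is a sum of three linear forms, one in each of $A,B,C$:
\[
\gamma_A=\Big(1+\frac q\beta\Big)\xi-pv,\qquad
\gamma_B=-\Big(1-\frac1\rho\Big)\xi-qv,\qquad
\gamma_C=-\Big(\frac1\rho+\frac q\beta\Big)\xi+v .
\]
They satisfy $\gamma_A+\gamma_B+\gamma_C=0$. They are pairwise independent, since their kernels at a vertex are the directions of the three distinct cell lines through it.

Each vertex $(i,j)$ with $1\le i<m$ and $1\le j\le k$ occurs once in each role. A virtual vertex occurs only as $B$. We take $n_j$ vertical, with $\gamma_B(n_j)=1$ at $P_{mj}$. Then the differentials sum to $\sum_jh_j(1)$.

\emph{A global inequality.} By~\eqref{eq:order}, we have $|\xi_{ij}|\le m$, and $d=\xi_A-\xi_B$ lies in $(-1,m]$. We use the inequalities
\[\log(1+d)\le d-\frac{d^2}{2(m+1)^2},\qquad \log(1+y)\ge y-y^2\quad(|y|\le\tfrac12).\]
Together with the concavity of the logarithm, they give
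\[
\tilde g\le\gamma_A+\gamma_B+\gamma_C-\frac{(\xi_A-\xi_B)^2}{2(m+1)^2}+\frac{2(\xi_A^2+\xi_B^2+\xi_C^2)}{\beta^2},
\]
where each form is evaluated at its own vertex. Since $\xi_{0j}=0$, we have $|\xi|^2\le m^2\sum_{\text{cells}}(\xi_A-\xi_B)^2$. Summing over the cells and using $\beta=5(m+1)^2$, we obtain
\begin{equation}\label{eq:global}
\sum_{\text{cells}}\tilde g\;\le\;\sum_j\gamma_B(\xi_{mj},v_{mj})-\frac{|\xi|^2}{4(m+1)^4}.
\end{equation}
This holds whenever~\eqref{eq:order} does.

Under the last hypothesis of the lemma, the sum on the right is $\sum_jh_j(1)+O(s^2)\le O(s^2)$. All $\tilde g$ are nonnegative, so $\xi=O(s)$ and each $\tilde g$ is $O(s^2)$. Hence $v_C=\log(pe^{v_A}+qe^{v_B})+O(s)$ in each cell. Since $v_{i0}=0$ and $v_{mj}=O(s)$, induction on $j$ gives $v=O(s)$. \qed
\end{proof}

\section{Prescribing the Quadratic Form}\label{app:program}

We prove Lemma~\ref{lem:program}. We first study the spiral alone, then choose a first-order motion for each block, and finally build pivots and bridges that allow exactly these motions.

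\paragraphnew{Motions of the spiral.}
In Cartesian displacements the cell constraints are quadratic polynomials. Their sum is $\sum_jh_j(1)-H$ for a quadratic form $H$. In the coordinates $Z$, the same identity holds up to $O(|Z|^3)$. Let $\mathcal K$ be the common kernel of the differentials of the cell constraints.

\begin{lemma}\label{lem:definite}
$H$ is positive definite on the vectors of $\mathcal K$ with $h_j(1)=0$ for all $j$.
\end{lemma}
\begin{proof}
Move by $t$ times such a vector. Each $g$ is then $O(t^2)$, so $\sum\tilde g=-t^2H+O(t^3)$. By~\eqref{eq:global}, $H>0$ unless $\xi$ vanishes to first order. In that case the linearized constraints read $v_C=pv_A+qv_B$, so $v$ vanishes too. \qed
\end{proof}

At each vertex, let $e_A,e_B,e_C$ be the vectors on which $(\gamma_A,\gamma_B,\gamma_C)$ takes the values $(0,1,-1)$, $(-1,0,1)$ and $(1,-1,0)$. A \emph{site} is a pair $(i,j)$ with \emph{column} $2\le i\le m$ and \emph{height} $2\le j\le k$. Its \emph{move} $E_{ij}$ displaces $(i,j)$ by $e_A$, $(i-1,j)$ by $e_B$, and $(i,j-1)$ by $e_C$. The displacement of a virtual vertex $(m,j)$ is then replaced by the multiple of $n_j$ with the same value of $\gamma_B$. Substitution shows that $E_{ij}\in\mathcal K$.

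For a function $f$ on the sites, extended by zero, the motion $\sum f(i,j)E_{ij}$ displaces a non-virtual vertex $(i,j)$ by
\[f(i,j)e_A+f(i+1,j)e_B+f(i,j+1)e_C.\]
This vanishes only if the three values agree. Since $f$ is zero in column $1$, the moves are independent.

The differentials of the cells are independent as well. In a dependency, the three cells at a vertex have equal coefficients, so all coefficients are equal, and a virtual vertex forces them to be zero. Hence
\[\dim\mathcal K=(2m-1)k-(m(k+1)-1)=(m-1)(k-1),\]
and the moves form a basis. We identify $\mathcal K$ with the functions $f$, and $H$ with a symmetric matrix indexed by the sites.

Put $\varphi_j=f(m,j)$ and $\chi_j=f(m-1,j+1)$. Evaluating $\gamma_B$ and $\gamma_C$ in the cell $(m-1,j)$ gives
\begin{equation}\label{eq:ports}
h_j(1)=\varphi_j-\varphi_{j+1},\qquad h_j(q)=q(\chi_j-\varphi_{j+1}).
\end{equation}

We call the columns $2,\dots,m-2$ \emph{inner}.

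\begin{lemma}\label{lem:stencil}
Entries of $H$ vanish between sites whose heights differ by more than two. If one of two sites is inner, or neither is in column $m$, then their entry depends only on their difference. It is nonzero for the differences
\[\pm(1,1),\quad\pm(2,-1),\quad\pm(1,-2),\]
and zero for all others except possibly $0,\pm(1,0),\pm(0,1),\pm(1,-1)$.
\end{lemma}
\begin{proof}
The move $E_{ij}$ affects six cells $(i,j)-d$. For $d=(0,0),(2,0),(0,2)$ it slides $A$, $B$, $C$, respectively, along the line of the cell. For $d=(1,1),(0,1),(1,0)$ it fixes $A$, $B$, $C$, respectively, and rotates the line about that vertex. Two moves interact only through a common cell.

The quadratic part of a cell constraint is a multiple of $\det(\dot B-\dot A,\dot C-\dot A)$, where dots denote displacements. For the differences $\pm(2,0),\pm(0,2),\pm(2,-2)$ there is one common cell, in which both moves slide. Parallel vectors contribute zero. For the three displayed pairs of differences there is also one common cell. In it, one move slides a vertex and the other rotates the line about that same vertex, which contributes a nonzero determinant.

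Finally, the linear maps $(x,y)\mapsto-K(x,y-x)$ and $(x,y)\mapsto(x,y+\beta x)/\rho$ shift $i$ and $j$ by one. They preserve $\xi$, $v$ and the scaled constraints. This gives translation invariance. \qed
\end{proof}

The only neighbor two columns to the right has difference $(2,-1)$. So we can \emph{continue} functions from left to right. Prescribe $u$ in columns $2$ and $3$, and prescribe $Hu$ on the inner sites. Then the equation at $(i,j)$ determines $u(i+2,j-1)$, one column after another. The support grows by at most three heights per column, and so by at most $3m$ in total. We only do this far from the heights $2$ and $k$.

Let $I$ consist of the inner sites and the sites carrying $\chi_j$ for rays $j$ in the margins. By Lemma~\ref{lem:definite}, the submatrix $H_I$ is positive definite. \emph{Data on block $b$} are values $\chi_j$ for its rays and values $\varphi_j$ for its rays other than the first, with zero on all other sites outside $I$. Data $\tau$ have a unique extension $\hat\tau$ with $H\hat\tau=0$ on $I$. Define
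\[Q(\tau,\tau')=\langle\hat\tau,H\hat\tau'\rangle=\langle\hat\tau,H\tau'\rangle .\]

\paragraphnew{Communication between blocks.}
We first show that each block can influence every later block independently.

\begin{lemma}\label{lem:comm}
One can compute data $\alpha^b$ and $\pi^{ab}$, for $a<b$, supported in the middle third of block $b$, with the following properties. For $a'<b$, the value $Q(\alpha^{a'},\pi^{ab})$ is $1$ if $a'=a$ and $0$ otherwise. Moreover, $\pi^{ab}$ is $Q$-orthogonal to all data on blocks after $b$.
\end{lemma}
\begin{proof}
The \emph{level} of a site $(i,j)$ is $i+2j$. The matrix $H_I$ only connects levels that differ by at most three. Away from the margins, each level has $(m-3)/2=2n+1$ sites of $I$, in alternate columns. Between two levels at distance three, the nonzero entries form a path through all $m-3$ inner columns. This submatrix is therefore bidiagonal and invertible.

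Let $L_b$ be twice the index of a middle ray of block $b$. A \emph{source} at $b$ is a function $\varsigma$ on $I$ supported within three levels of $L_b$. Continuation from zero gives a function $u$, supported in the middle third of the block, with $Hu=-\varsigma$ on $I$. Let $[\varsigma]$ denote the data of $u$. Its extension is $u+H_I^{-1}\varsigma$. For sources at different blocks, the functions $u,u'$ are far apart, so
\begin{equation}\label{eq:green}
Q([\varsigma],[\varsigma'])=\langle u+H_I^{-1}\varsigma,Hu'\rangle=-\langle\varsigma,H_I^{-1}\varsigma'\rangle .
\end{equation}

Let $\varsigma\ne0$ be supported on level $L_a$, where $a\le2n$. We claim that $f=H_I^{-1}\varsigma$ is nonzero somewhere above level $L_{2n+1}$. Since $\langle f,\varsigma\rangle>0$, the highest level $L$ on which $f$ is nonzero is at least $L_a$. If $L\le L_{2n+1}$, then the invertibility above makes $H_If$ nonzero on level $L+3$, a contradiction.

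There are $2n+1$ sites on each level $L_a$. So we can greedily choose unit vectors $\varsigma^a$ on these levels such that the functions $H_I^{-1}\varsigma^a$, for $a\le2n$, are linearly independent above level $L_{2n+1}$. Put $\alpha^a=[\varsigma^a]$ and $\alpha^{2n+1}=0$.

Fix $b$, and let $H_b$ be the restriction of $H_I$ to the levels up to $L_b$. The functions $H_b^{-1}\varsigma^a$, for $a<b$, are independent on the top three of these levels. Indeed, a combination that vanishes there, extended by zero, equals the same combination of the $H_I^{-1}\varsigma^a$, and it vanishes on all higher levels.

Hence for each $a<b$ there is a function $y$ on these three levels such that $\langle H_b^{-1}\varsigma^{a'},y\rangle$ is $-1$ for $a'=a$ and $0$ for the other $a'<b$. Extend $f=H_b^{-1}y$ by zero. Then $H_If$ is a source at $b$, and we put $\pi^{ab}=[H_If]$. The first property follows from~\eqref{eq:green}. The second holds because the extension of $\pi^{ab}$ vanishes beyond the middle third of block $b$. \qed
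\end{proof}

\paragraphnew{The motion of a block.}
Bridges can only push. To realize a motion by bridges, we will need $\varphi_j$ to be much smaller than $\chi_j$ and of the same sign. So we add data with this property that are almost invisible to the other blocks.

Continue with $Hu=0$ from finitely supported columns $2$ and $3$, and write columns as Laurent polynomials in the height. By translation invariance, the last two columns are obtained from the first two by a $2\times2$ matrix of Laurent polynomials with exponents in $[-3m,3m]$. Its determinant is nonzero. Otherwise there would be a nonzero $u$, supported on $O(m)$ heights of the inner columns, with $\langle u,Hu\rangle=0$, contrary to Lemma~\ref{lem:definite}.

Let $D=(D_0,\dots,D_e)$ be the coefficient sequence of the determinant, with $D_0D_e\ne0$ and $e\le12m$. Start the continuation from a column of the adjugate matrix. This shows that each translate of $(\chi,\varphi)=(D,0)$ or $(0,D)$ extends to a solution of $Hu=0$ on the inner sites, supported within $12m$ heights of the translate. A translate at distance at least $13m$ from both ends of a block is thus $Q$-orthogonal to the data on all other blocks.

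Number the rays of block $b$ as $1,\dots,3r$. Let $t>0$ be a parameter; until the end of the proof, asymptotic notation refers to $t\to0$. Let $d(l)$ be the distance from $l$ to $[r+1,2r-e]$. Define data $\nu^b$ by
\[
\chi_j=\sum_{l=1}^{3r-e}D_{j-l}\,\zeta^l\,t^{d(l)},\qquad
\varphi_j=t^2\sum_{l=2}^{3r-e}D_{j-l}\,\zeta^l\,t^{d(l)} .
\]
For $r<j\le2r$, the coefficient of $t^0$ in $\chi_j$ is a polynomial in $\zeta$. It is nonzero, since it involves $D_0$ or $D_e$. We fix a positive integer $\zeta$ that is a root of none of these polynomials. Then the following hold.
\begin{enumerate}
\item[(i)] The order of $\chi_j$ in $t$ is exactly the distance from $j$ to $[r+1,2r]$. For small $t$, the values $\chi_1$ and $\chi_2$ both have the sign of $D_0$.
\item[(ii)] We have $\varphi_1=0$, and $\varphi_j=t^2\chi_j(1+O(t))$ for $2\le j\le3r$.
\item[(iii)] On the data of any other block, the functional $Q(\nu^b,\cdot)$ has norm $O(t^6)$. This is because the terms with $d(l)<6$ are far from the ends of the block.
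\end{enumerate}
The motion of block $b$ will be
\[
\tau^b=\nu^b+t^3\Big(\alpha^b+\sum_{a<b}y_{ab}\,\pi^{ab}\Big),
\]
with coefficients $y_{ab}=O(1)$. It still satisfies (i) and (ii).

Let $\bar h_j$ be the motion of ray $j$ under $\tau^b$. By~\eqref{eq:ports}, $\bar h_j(q)=q\chi_j(1+O(t))$ and $\bar h_j(1)=O(t\chi_j)$. So $\bar h_j$ vanishes at a point $z_j=1+O(t)$, where we put the pivot. It has the sign of $\chi_j$ before this point and the opposite sign after it.

For $b\le2n$, let $c_b$ be the number for which $h_j^*=\bar h_j/c_b$ has the normalization required in Lemma~\ref{lem:program}(b). It depends only on the first and last rays of the blocks, and so not on the $y_{ab}$. By (i), $|c_b|=\Theta(t^r)$. For the last block put $c_b=t^r$. Let $\Gamma=t^{6-2r}$, and view $M$ as a symmetric matrix. We require
\begin{equation}\label{eq:target}
Q(\tau^a,\tau^b)=\Gamma c_ac_bM_{ab}\qquad(a<b).
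\end{equation}
By Lemma~\ref{lem:comm}, the left side equals $Q(\nu^a+t^3\alpha^a,\tau^b)$. So for each $b$ we get a separate linear system in the unknowns $y_{ab}$. After division by $t^6$, property (iii) shows that its matrix tends to the identity and that its right-hand side is bounded. Hence it has a solution with $y_{ab}=O(1)$.

\paragraphnew{Pivots and bridges.}
Consider consecutive rays $j-1,j$ of a block. By (ii), $\bar h_j(1/4)$ has the sign of $\varphi_j$. Choose $z\in\{1/4,3/2\}$ so that $\bar h_{j-1}(z)$ has this sign too. By (i), $z=1/4$ for the first bridge of the block. The bridge touches the two rays at these points.

In the notation of Lemma~\ref{lem:bridge}, the motion $\tau^b$ gives first-order values $h,h'$ of opposite signs, because the wedge is on the left of one ray and on the right of the other. Choose $\lambda\in(0,1)$ with $(1-\lambda)h+\lambda h'=0$. After scaling by some $\Lambda>0$, the bridge constraint has the differential
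\[
\varphi_j\Big(\frac{h_{j-1}(z)}{\bar h_{j-1}(z)}-\frac{h_j(1/4)}{\bar h_j(1/4)}\Big).
\]
This does not depend on $\mu$, and both of its coefficients are $O(t)$.

Add the differentials of all cells and bridges, and let $R_j(h_j)$ be the part that involves ray $j$. For a ray in a block,
\[R_j(\bar h_j)=(\varphi_j-\varphi_{j+1})-\varphi_j+\varphi_{j+1}=0.\]
So $R_j$ is a multiple of evaluation at $z_j$. Applying it to the constant function $1$ shows that the factor is $1+O(t)>0$. For a ray in a margin, $R_j(h_j)=h_j(1)$. In both cases we take $-R_j$ as the pivot constraint. Then all differentials sum to zero.

Consider any dependency among them. The vertices with $i\le m-2$, together with the $z$-coordinates of the vertices $(m-1,j)$, force equal coefficients on all cells except possibly $(m-1,k)$. Subtract a multiple of the known dependency, so that these coefficients are zero. Of the remaining constraints, only the cell $(m-1,k)$ involves $h_k(0)$, so its coefficient is zero too. Evaluations of $h_j$ at two different points are independent. Going through the rays in order, we see that the coefficients of all pivots and bridges vanish. This proves (a).

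On $\mathcal L$, the pivots force $h_j$ to be a multiple of $\bar h_j$, and the bridges force the factors within a block to agree. By~\eqref{eq:ports}, $\mathcal L$ therefore consists of the vectors
\[
Z(w)+f,\qquad\text{where}\quad Z(w)=\sum_b\frac{w_b}{c_b}\,\hat\tau^b\quad\text{and $f$ is supported on $I$}.
\]
This proves (b).

The form $H^+$ is $H$ minus the quadratic parts of the bridge constraints. By~\eqref{eq:bridge}, the quadratic part of one bridge has the following value on $\tau^b$:
\begin{equation}\label{eq:gain}
\Lambda hh'+\mu\Lambda\big(-hh'-(1-\lambda)h\omega-\lambda h'\omega'\big).
\end{equation}
Let $\Theta_b$ be the sum of these values over block $b$. Then
\[
H^+(Z(w)+f)=\sum_{a,b}Q(\tau^a,\tau^b)\frac{w_aw_b}{c_ac_b}-\sum_b\Theta_b\frac{w_b^2}{c_b^2}+\langle f,H_If\rangle .
\]
By~\eqref{eq:target} and the definiteness of $H_I$, part (c) follows once
\[\Theta_b=Q(\tau^b,\tau^b)-\Gamma c_b^2M_{bb}.\]
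As $t\to0$, the data $\tau^b$ tend to nonzero data with $\varphi=0$, while $\Gamma c_b^2\to0$. By Lemma~\ref{lem:definite}, the required value of $\Theta_b$ is positive for small $t$.

With $\mu=0$ for all bridges, $\Theta_b$ is negative, since $hh'<0$. The first bridge of the block touches both rays before their pivots, so it has $h\omega<0$ and $h'\omega'<0$. Its coefficient of $\mu$ in~\eqref{eq:gain} is thus positive. A positive rational $\mu$ for this one bridge gives the required value.

Finally, all quantities above are obtained from the input by a constant number of rounds of linear algebra. They are rational functions of $t$ of polynomial degree and bit length. Every condition that we imposed on $t$ is a strict inequality between such functions that holds as $t\to0$. By Cauchy's root bound, some $t=2^{-\mathrm{poly}}$ satisfies all of them. This completes the proof of Lemma~\ref{lem:program}. \qed

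\end{document}
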